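\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\title[A short proof of the magnetic Birkhoff normal form]{A short proof of the semiclassical Birkhoff normal form for symplectic magnetic wells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Cc}{\mathcal{C}^{\infty}_0}
\newcommand{\Ld}{\mathsf{L}^2}
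\newcommand{\Op}{\mathsf{Op}^w_{\hbar}}
\newcommand{\ad}{\mathsf{ad}}
\newcommand{\supp}{\mathsf{supp}\,}
\newcommand{\spec}{\mathsf{sp}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\Lh}{\mathcal{L}_{\hbar}}
\newcommand{\Lt}{\widetilde{\mathcal{L}}_{\hbar}}
\newcommand{\Lc}{\widehat{\mathcal{L}}_{\hbar}}
\newcommand{\Nh}{\mathcal{N}_{\hbar}}
\newcommand{\Ph}{\mathcal{P}_{\hbar}}
\newcommand{\Ih}{\mathcal{I}_{\hbar}}
\newcommand{\Uh}{U_{\hbar}}
\newcommand{\Vh}{V_{\hbar}}
\newcommand{\Th}{T_{\hbar}}
\newcommand{\Rh}{R_{\hbar}}
\newcommand{\hb}{\hat{\beta}}

\begin{document}

\begin{abstract}
We give a short proof of Morin's Birkhoff normal form for the semiclassical magnetic Laplacian near a non-degenerate symplectic well, in any even dimension, and of its spectral consequences. The conjugating operator is built from a Darboux chart on the base, a partial Fourier transform and finitely many propagators. The spectra are compared through two inequalities between quadratic forms, with no estimate on eigenfunctions. This also removes the loss $\hbar^{-\varepsilon}$ from the remainders.
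\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Near a minimum of a non-degenerate magnetic field, the low spectrum of
$$\Lh=(i\hbar\dd+A)^*(i\hbar\dd+A)$$
reflects two motions: a fast cyclotron rotation and a slow drift of its center. Birkhoff normal forms separate them. They were developed for potential wells by Sj\"ostrand \cite{Sj} and Charles--V\~u Ng\d{o}c \cite{CV}, and for planar magnetic wells by Raymond--V\~u Ng\d{o}c \cite{RV}. Morin \cite{Mo} treated symplectic fields on a Riemannian manifold of any even dimension, and later fields of constant rank \cite{Mo2}. Kordyukov \cite{Ko} and Charles \cite{Ch} obtained related spectral results on compact manifolds by Toeplitz methods, which do not go through a normal form.

The proof in \cite{Mo} straightens the zero set of the Hamiltonian by the Darboux--Weinstein lemma, quantizes the resulting symplectomorphism with control of the subprincipal symbol, and sums formal series. The normal form so obtained is only microlocal. Passing to eigenvalues then takes Agmon estimates, microlocalization of the eigenfunctions of both operators, and a priori bounds on the number of their eigenvalues.

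In this paper we prove the same theorems without any of these steps. We replace $\Lh$ by a magnetic Laplacian on $\R^d$ whose normal form holds along the \emph{whole} zero set of its symbol. The conjugation is then exactly unitary, and the remainder is small on all low Landau levels, so nothing has to be microlocalized.

Several ingredients are borrowed. In dimension two, Darboux coordinates on the base followed by a metaplectic transformation were used by Helffer--Kordyukov \cite{HK} and Guedes Bonthonneau--Raymond--V\~u Ng\d{o}c \cite{GRV}; see also \cite{MRV}. Flows of quadratic forms in the momenta serve to diagonalize the metric in Ivrii's work \cite{Iv}. Terms of degree at least three are removed by the usual Birkhoff procedure, as in \cite{CV,RV,Mo}. Section \ref{sec:comp} starts from two classical devices, the IMS formula \cite{CFKS} and a Feshbach-type splitting. Our contribution is the global model, and the way it reduces the comparison of spectra to two short inequalities.

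\subsection{The operator}

Let $(M,g)$ be a smooth Riemannian manifold of dimension $d$, possibly with boundary, and let $A$ be a smooth real $1$-form. The operator $\Lh$ is associated with the form
$$\qq_\hbar(u)=\int_M|(i\hbar\dd+A)u|^2\,\dd q_g,$$
whose domain consists of the $u\in\Ld(M)$ that make it finite and vanish on $\partial M$. We write $B=\dd A=g(\B\,\cdot,\cdot)$. The endomorphism $\B(q)$ is skew-symmetric, and $b(q)=\frac12\mathrm{Tr}\,|\B(q)|$ is the magnetic intensity.

For a non-negative self-adjoint operator, or its form, $\lambda_k(\cdot)$ denotes the $k$-th min-max value. It can be computed on any form core, and it is the $k$-th eigenvalue if it lies below the essential spectrum. We set $\lambda_k^E=\min(\lambda_k,E)$, and $N(\cdot,E)$ is the number of $k$ with $\lambda_k\le E$. Throughout, $\hbar$ is small, and the constants $c,C>0$ do not depend on it.

\subsection{Pseudodifferential operators}

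Let $d=2s$. Points of $T^*\R^d_{x,y}$ are written $(w,z)$, with $w=(y,\eta)$ and $z=(x,\xi)$ in $T^*\R^s$. We put $z_j=x_j+i\xi_j$, $\bar z=(x,-\xi)$ and
$$\Ih^{(j)}=\Op(|z_j|^2),\qquad \Ih=\sum_{j=1}^s\Ih^{(j)}\ge s\hbar,$$
where $\Op$ is the Weyl quantization. A symbol is in $S(\langle z\rangle^m)$ if each of its derivatives is $O(\langle z\rangle^m)$, uniformly in $\hbar$. Let $\cE$ be the space of symbols with an expansion $a\sim\sum_{\ell\ge0}\hbar^\ell a_\ell$ in one of these classes. We call the $a_\ell$ the coefficients of $a$.

We use the basic Weyl calculus \cite{DS,Zw}: the Moyal product $\star$, the Calder\'on--Vaillancourt theorem, G\aa rding's inequality and exact covariance under linear symplectic maps. We set
$$\ad_\tau a=\frac i\hbar(\tau\star a-a\star\tau)=\{\tau,a\}+O(\hbar^2),\qquad \{\xi_j,x_j\}=\{\eta_j,y_j\}=1.$$
The proofs of Theorems \ref{thm:nf} and \ref{thm:comp} use only two further standard facts about this calculus.

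\smallskip
\noindent\textbf{Egorov's theorem} (\cite[Chapter IV]{Ro}, \cite{BR}, \cite[Chapter 11]{Zw}). Let $\tau=\sum\hbar^\ell\tau_\ell$ be a finite sum with real $\tau_\ell\in\Cc(\R^{2d})$, and let $\kappa_t$ be the Hamiltonian flow of $\tau_0$. The unitary operators $e^{it\Op(\tau)/\hbar}$ preserve $\cS(\R^d)$, and for $a\in\cE$,
$$e^{it\Op(\tau)/\hbar}\,\Op(a)\,e^{-it\Op(\tau)/\hbar}=\Op(a^t),\qquad \partial_ta^t=\ad_\tau a^t .$$
Here $a^t-a$ has an expansion in $S(1)$, smooth in $t$, with coefficients supported in $\bigcup_\ell\supp\tau_\ell$. The coefficients of $a^t$ at a point $X$ depend only on the germs of those of $a$ at $\kappa_t(X)$. One has $a^t_0=a_0\circ\kappa_t$, and also $a_1^t=a_1\circ\kappa_t$ if $\tau=\tau_0$.

\smallskip
\noindent\textbf{Functional calculus} (\cite[Chapter 8]{DS}). If $\chi\in\Cc(\R)$ equals $1$ near $0$, the symbol of $\chi(\Ih)$ has an expansion in $S(\langle z\rangle^{-m})$ for every $m$, and this expansion reduces to $1$ near $z=0$.

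\subsection{Assumptions}

We keep the hypotheses of \cite{Mo}. The first one goes back to \cite{HM}.

\begin{assumption}\label{as:1}
There is $C_0$ such that, for small $\hbar$ and all $u$ in the form domain,
$$(1+C_0\hbar^{1/4})\,\qq_\hbar(u)\ge\hbar\int_M(b-C_0\hbar^{1/4})|u|^2\,\dd q_g .$$
\end{assumption}

\begin{assumption}
The function $b$ attains its infimum $b_0$ at a single point $q_0\notin\partial M$. This minimum is non-degenerate, and $0<b_0<b_\infty:=\liminf_{q\to\infty}b(q)$.
\end{assumption}

\begin{assumption}
The dimension is $d=2s$, and the eigenvalues $\pm i\beta_j(q_0)$, $1\le j\le s$, of $\B(q_0)$ are non-zero and simple. We take $\beta_j>0$.
\end{assumption}

Let $r_0\in[3,\infty]$ be the least length $|\alpha|=\sum|\alpha_j|$ of a non-zero $\alpha\in\Z^s$ with $\langle\alpha,\beta(q_0)\rangle=0$, and fix an integer $r$ with $3\le r\le r_0$. On a small neighborhood $\Omega'$ of $q_0$ the $\beta_j$ are smooth and positive,
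\begin{equation}\label{eq:nonres}
\langle\alpha,\beta(q)\rangle\ne0\qquad\text{for }0<|\alpha|<r,
\end{equation}
and there is a smooth orthonormal frame with $\B u_j=-\beta_jv_j$ and $\B v_j=\beta_ju_j$. The vectors $e_j=\beta_j^{-1/2}u_j$ and $f_j=\beta_j^{-1/2}v_j$ form a symplectic frame for $B$, with $B(f_j,e_j)=1$. By Darboux's theorem we may also assume that $\Omega'$ carries a chart $\varphi=(q',q'')$, with convex image in $\R^s\times\R^s$, such that $\varphi(q_0)=0$ and $B=\sum_j\dd q_j''\wedge\dd q_j'$. After a linear symplectic change of $\varphi$,
\begin{equation}\label{eq:normal}
e_j=\partial_{q'_j},\qquad f_j=\partial_{q_j''}\qquad\text{at }q_0 .
\end{equation}
Finally, let $\Omega\Subset\Omega'$ be any open neighborhood of $q_0$, and let $\tilde b_1\in(b_0,b_\infty)$ be such that
$$K:=\{b\le\tilde b_1\}\subset\Omega .$$

\subsection{Main results}

The main statement is the normal form of \cite{Mo}.

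\begin{theorem}[Semiclassical Birkhoff normal form]\label{thm:nf}
Let $\zeta\in(0,1)$. There are smooth positive functions $\hb_j$ on $\R^d$, equal to $\beta_j\circ\varphi^{-1}$ on $\varphi(\Omega)$, a smooth real function $f^\star(w,I_1,\dots,I_s,\hbar)$, a Fourier integral operator $\Uh:\Ld(\R^d)\to\Ld(M)$ and a pseudodifferential operator $\Rh$ with the following properties. Set
$$H^0(w,z)=\sum_{j=1}^s\hb_j(w)|z_j|^2,\quad \Lh^0=\Op(H^0),\quad \Nh=\Lh^0+\Op f^\star(w,\Ih^{(1)},\dots,\Ih^{(s)},\hbar).$$
Then, for small $\hbar$:
\begin{enumerate}
\item[(i)] $\Uh^*\Lh\Uh=\Nh+\Rh$;
\item[(ii)] $(1-\zeta)\langle\Lh^0\psi,\psi\rangle\le\langle\Nh\psi,\psi\rangle\le(1+\zeta)\langle\Lh^0\psi,\psi\rangle$ for all $\psi\in\cS(\R^d)$;
\item[(iii)] the Weyl symbol of $\Rh$ is $O((|z|+\hbar^{1/2})^r)$, uniformly for $w\in\varphi(\Omega)$;
\item[(iv)] $\Uh^*\Uh=I$ microlocally near $\varphi(\Omega)\times\{0\}$;
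\item[(v)] $\Uh\Uh^*=I$ microlocally near $\{(q,A(q)):q\in\Omega\}$.
\end{enumerate}
\end{theorem}

This normal form captures the low spectrum. In \cite{Mo} the error below is $O(\hbar^{r/2-\varepsilon})$.

\begin{theorem}[Comparison of the eigenvalues]\label{thm:comp}
Let $0<b_1<\tilde b_1$ and $E=b_1\hbar$. For small $\hbar$, the spectra of $\Lh$ and $\Nh$ in $(-\infty,E]$ are discrete, and
$$\sup_{k\ge1}\big|\lambda_k^E(\Lh)-\lambda_k^E(\Nh)\big|\le C\hbar^{r/2}.$$
In particular $\lambda_k(\Lh)=\lambda_k(\Nh)+O(\hbar^{r/2})$, uniformly in the $k$ for which both are at most $b_1\hbar$.
\end{theorem}

For $n\in\N^s$, let $\mathbf h_n(x)$ be the normalized Hermite function with $\Ih^{(j)}\mathbf h_n=\hbar(2n_j+1)\mathbf h_n$. Put $b^{[n]}=\sum_j(2n_j+1)\beta_j$ on $\Omega$ and $\hat b^{[n]}=\sum_j(2n_j+1)\hb_j$ on $\R^d$.

\begin{theorem}\label{thm:red}
On $\Ld(\R^s_y)\otimes\mathbf h_n$, the operator $\Nh$ acts as
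$$\Nh^{(n)}=\Op\big(\hbar\,\hat b^{[n]}(w)+f^\star(w,\hbar(2n+1),\hbar)\big).$$
One has $\spec(\Nh)=\bigcup_n\spec(\Nh^{(n)})$, and multiplicities add.
\end{theorem}

\begin{theorem}[Expansion of the first eigenvalues]\label{thm:exp}
Let $\hbar E_k$ be the $k$-th eigenvalue of the Weyl quantization of the quadratic part of $b\circ\varphi^{-1}$ at $0$. There are real numbers $c_0$ and $c_{k,j}$ such that, for each fixed $k$,
$$\lambda_k(\Lh)=\hbar b_0+\hbar^2(E_k+c_0)+\sum_{j=5}^{r-1}c_{k,j}\hbar^{j/2}+O(\hbar^{r/2}).$$
\end{theorem}

The 2019 preprint of \cite{Mo} has $c_0>0$ in this statement. The sign plays no role there, and the Appendix shows that $c_0$ can be negative.

\begin{corollary}[Weyl estimates]\label{cor:weyl}
Let $b_1\in(b_0,\tilde b_1)$. Then
$$N(\Lh,b_1\hbar)\sim\frac1{(2\pi\hbar)^s}\sum_{n\in\N^s}\int_{\{b^{[n]}\le b_1\}}\frac{|B^s|}{s!},$$
provided the sets $\{b^{[n]}=b_1\}$ have measure zero. If $\Omega$ is small enough, this holds for every $b_1\in(b_0,\tilde b_1)$.
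\end{corollary}

\subsection{Organization and strategy}

Section \ref{sec:model} introduces the model on $\R^d$ and rewrites it exactly in the variables $(w,z)$. In Section \ref{sec:birk}, finitely many conjugations put the model in normal form for all $w$. Theorem \ref{thm:nf} follows in Section \ref{sec:nf} by inserting a cutoff. Section \ref{sec:red} describes the spectrum of $\Nh$. In Section \ref{sec:comp} one min-max lemma is applied twice, from $\Lh$ to the model and from the model to $\Nh$. This gives the remaining results.

\section{\textbf{Reduction to a model on} $\R^d$}\label{sec:model}

\subsection{The model}

We identify $\Omega'$ with its image under $\varphi$. On this convex set, $A=\tilde A+\dd\phi$ with $\tilde A=q''\cdot\dd q'$ and $\phi$ real. We keep the linear potential $\tilde A$ on all of $\R^d$, and extend only the metric.

Choose $\chi_0\in\Cc(\Omega';[0,1])$ and a smooth $\mu:\R^d\to[1,\infty)$. We ask that both equal $1$ on an open neighborhood $G$ of $\overline\Omega$, and that $\mu$ equal a constant larger than $\tilde b_1/b_0$ on $\{\chi_0\neq1\}$. Set
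$$\sigma(q)=\chi_0(q)\,q\in\Omega',\qquad \tilde g_{kl}(q)=\mu(q)^{-1}g_{kl}(\sigma(q)),\qquad q\in\R^d .$$
Let $\Lt$ be the magnetic Laplacian of $(\R^d,\tilde g,\tilde A)$, and let $\tilde\qq_\hbar$ be its form, closed from $\Cc(\R^d)$. For functions compactly supported in $G$, multiplication by $e^{i\phi/\hbar}$ preserves the norm and carries $\tilde\qq_\hbar$ to $\qq_\hbar$.

Since $B$ has constant coefficients, the matrix playing the role of $\B(q)$ for the model is $\mu(q)\B(\sigma(q))$. Its frequencies and intensity are
$$\hb_j=\mu\,(\beta_j\circ\sigma),\qquad \hat b=\sum_j\hb_j .$$
They are constant outside $\supp\chi_0$. By \eqref{eq:nonres} and the choice of $\mu$,
\begin{equation}\label{eq:global}
\langle\alpha,\hb\rangle\ne0\ \text{ on }\R^d\ \text{ for }0<|\alpha|<r,\qquad\quad \hat b>\tilde b_1\ \text{ on }\R^d\setminus K .
\end{equation}

\begin{lemma}\label{lem:lower}
The model satisfies Assumption \ref{as:1}, with $\hat b$ in place of $b$.
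\end{lemma}

\begin{proof}
The fields $X_j=\mu^{1/2}u_j\circ\sigma$ and $Y_j=\mu^{1/2}v_j\circ\sigma$ form a $\tilde g$-orthonormal frame, constant at infinity, with $B(Y_j,X_j)=\hb_j$. For $\nabla_X=i\hbar X+\tilde A(X)$ we have
$$[\nabla_Y,\nabla_X]=i\hbar B(Y,X)+i\hbar\nabla_{[Y,X]},\qquad \nabla_X^*=\nabla_X+i\hbar\,\mathrm{div}X .$$
Hence, for $u\in\Cc(\R^d)$,
$$\hbar\int\hb_j|u|^2\,\dd q_{\tilde g}\le2\|\nabla_{X_j}u\|\,\|\nabla_{Y_j}u\|+C\hbar\,\tilde\qq_\hbar(u)^{1/2}\|u\| .$$
Summing over $j$ gives $\hbar\int\hat b|u|^2\dd q_{\tilde g}\le(1+C\hbar^{1/2})\tilde\qq_\hbar(u)+C\hbar^{3/2}\|u\|^2$.
\end{proof}

\subsection{An exact conjugation}

For $q\in\Omega'$, let $S(q)$ be the transpose of the matrix of the frame $(f_1,\dots,f_s,e_1,\dots,e_s)$ in the basis $(\partial_{q''},\partial_{q'})$. Both bases are symplectic, so $S(q)$ is a symplectic matrix, and $S(0)=I$ by \eqref{eq:normal}. The components of $S(q)z$ are the values of the covector $\xi\cdot\dd q'+x\cdot\dd q''$ on this frame. Therefore
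\begin{equation}\label{eq:Gamma}
\Gamma_q(z):=|\xi\cdot\dd q'+x\cdot\dd q''|^2_{\tilde g(q)}=H^0\big(q,S(\sigma(q))z\big),\qquad q\in\R^d .
\end{equation}
Define a unitary operator $\Th:\Ld(\R^d_{x,y})\to\Ld(\R^d,\dd q_{\tilde g})$, which is also a bijection of $\cS(\R^d)$, by
$$\Th=|\tilde g|^{-1/4}\,T^0_\hbar,\qquad T_\hbar^0u(q)=(2\pi\hbar)^{-s/2}\int_{\R^s}e^{ix\cdot q''/\hbar}\,u(x,q'-x)\,\dd x .$$

\begin{proposition}\label{prop:exact}
There is a real $W\in\Cc(\R^d)$, supported in $\supp\chi_0$, such that
$$\Lc:=\Th^*\Lt\Th=\Op(\hat H),\qquad \hat H(w,z)=\Gamma_{w+\bar z}(z)+\hbar^2W(w+\bar z).$$
Moreover $\Lc\ge c\,\Ih$, and $\Th^*\chi\Th=\Op(\chi(w+\bar z))$ for every $\chi\in\Cc(\R^d)$.
\end{proposition}

\begin{proof}
Let $\mathsf D_k=-i\hbar\partial_k-\tilde A_k$ and $m_k=\frac14\partial_k\log|\tilde g|$. Summing over repeated indices,
\begin{equation}\label{eq:half}
|\tilde g|^{1/4}\Lt|\tilde g|^{-1/4}=(\mathsf D_k-i\hbar m_k)\tilde g^{kl}(\mathsf D_l+i\hbar m_l)=\mathsf D_k\tilde g^{kl}\mathsf D_l+\hbar^2W_1,
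\end{equation}
where $W_1=\partial_k(\tilde g^{kl}m_l)+\tilde g^{kl}m_km_l$. The symbols of the $\mathsf D_k$ are linear and $\tilde g^{kl}$ is symmetric. So the Weyl symbol of $\mathsf D_k\tilde g^{kl}\mathsf D_l$ is exactly $|p-\tilde A(q)|_{\tilde g}^2+\frac{\hbar^2}4\partial_k\partial_l\tilde g^{kl}$.

Differentiation under the integral and integration by parts show that $T^0_\hbar$ quantizes the linear symplectic map
$$q'=y+x,\qquad q''=\eta-\xi,\qquad p'=\eta,\qquad p''=x .$$
Under this map, $q=w+\bar z$ and $p-\tilde A(q)=\xi\cdot\dd q'+x\cdot\dd q''$. Both formulas follow by exact covariance. Finally, the operator \eqref{eq:half} is at least $c\sum_k\mathsf D_k^2-C\hbar^2$, and $\sum_k\mathsf D_k^2$ is transformed into $\Ih\ge s\hbar$, which absorbs $C\hbar^2$.
\end{proof}

\section{\textbf{The Birkhoff iteration}}\label{sec:birk}

\subsection{The filtration}

Expand the coefficients of $a\in\cE$ in Taylor series at $z=0$. This gives a series in the monomials $z^\alpha\bar z^\gamma\hbar^\ell$, whose coefficients are functions of $w$. The degree of such a monomial is $|\alpha|+|\gamma|+2\ell$. We write $a\in\cO_N$ if the terms of degree less than $N$ vanish for \emph{all} $w\in\R^d$.

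A term in the expansion of $\ad_\tau a$ has a factor $\hbar^{k-1}$ with $k$ odd, and $k$ derivatives on each of $\tau$ and $a$. If $k_1\le k$ of those on $\tau$ are in $z$, the same holds for $a$, and the total degree changes by $2(k-k_1)-2$. Since $H^0$ is quadratic in $z$, we obtain for $\tau\in\cO_N$
\begin{equation}\label{eq:ad}
\ad_\tau\cO_{N'}\subset\cO_{N+N'-2},\qquad \ad_\tau H^0-\{\tau,H^0\}_z\in\cO_{N+2},
\end{equation}
where $\{\cdot,\cdot\}_z$ is the Poisson bracket in $z$ alone.

We call \emph{generator} a symbol $\tau$ as in Egorov's theorem that belongs to $\cO_2$. Then $\tau_0=O(|z|^2)$, so the flow $\kappa_t$ fixes every point of $\{z=0\}$.

\subsection{The normal form of the model}

Let $I^{\star\alpha}$ denote the Weyl symbol of $\prod_j(\Ih^{(j)})^{\alpha_j}$.

\begin{proposition}\label{prop:birk}
There are a finite product $\Vh$ of operators $e^{-i\Op(\tau)/\hbar}$, each $\tau$ a generator, and real functions $c_{\alpha\ell}\in\Cc(\R^d)$, such that the symbol of
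$$\Ph:=\Vh^*\Lc\Vh$$
is equal to $\displaystyle H^0+\sum_{4\le2|\alpha|+2\ell<r}c_{\alpha\ell}(w)\,I^{\star\alpha}\hbar^\ell$ modulo $\cO_r$.
\end{proposition}

\begin{proof}
We start from $a=\hat H$, and repeatedly replace $a$ by the symbol $a^1$ given by Egorov's theorem at time $t=1$. All our generators will be supported in $\{w\in\supp\chi_0\}$. So at every stage $a$ is real, it lies in $S(\langle z\rangle^2)$, and the Taylor coefficients of $a-H^0$ are supported in $\supp\chi_0$. Fix a real $\chi_2\in\Cc(\R^d_z)$ equal to $1$ near $0$.

\smallskip
\noindent\emph{Degree two.} Suppose that $a=\Gamma'_w(z)$ modulo $\cO_3$, where $\Gamma_w'$ is a quadratic form. This holds initially with $\Gamma'=\Gamma$. Take
$$\tau=\tfrac12\chi_2(z)\langle Q(w)z,z\rangle,$$
with $Q(w)$ real symmetric, smooth and supported in $\supp\chi_0$. Near $z=0$, Hamilton's equations read $\dot w=O(|z|^2)$ and $\dot z=JQ(w)z$, where $J=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$. Thus $\kappa_1(w,z)=(w,e^{JQ(w)}z)+O(|z|^2)$. As $a^1=(a_0+\hbar a_1)\circ\kappa_1+O(\hbar^2)$ and $a_1(w,0)=0$, we get
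$$a^1=\Gamma'_w\big(e^{JQ(w)}z\big)\quad\text{modulo }\cO_3 .$$

Put $S_k(w)=S(\frac km\sigma(w))$ for $0\le k\le m$. If $m$ is large, the symplectic matrices $S_{k-1}S_k^{-1}$ are uniformly close to $I$, and they equal $I$ outside $\supp\chi_0$. Taking logarithms, we write them as $e^{JQ_k}$ with $Q_k$ as above. Then $e^{JQ_1}\cdots e^{JQ_m}=S(\sigma(w))^{-1}$. By \eqref{eq:Gamma}, after the $m$ corresponding conjugations we have $a-H^0\in\cO_3$.

\smallskip
\noindent\emph{Degree $N$, for $N=3,\dots,r-1$ in turn.} Let $\tau\in\cO_N$ be a generator. Taylor's formula in $t$ gives
$$a^1=\sum_{k=0}^N\frac1{k!}\ad_\tau^ka+\frac1{N!}\int_0^1(1-t)^N\ad_\tau^{N+1}a^t\,\dd t .$$
By \eqref{eq:ad}, $\ad_\tau$ raises degrees by at least $N-2\ge1$. Hence the integral, the terms with $k\geq2$ and $\ad_\tau(a-H^0)$ all belong to $\cO_{N+1}$, and
$$a^1=a+\{\tau,H^0\}_z\quad\text{modulo }\cO_{N+1}.$$
Now $\{z^\alpha\bar z^\gamma,H^0\}_z=2i\langle\alpha-\gamma,\hb(w)\rangle z^\alpha\bar z^\gamma$. If $\sum a_{\alpha\gamma\ell}(w)z^\alpha\bar z^\gamma\hbar^\ell$ is the part of degree $N$ of $a$, we choose
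$$\tau=\chi_2(z)\sum_{\alpha\ne\gamma}\frac{i\,a_{\alpha\gamma\ell}(w)}{2\langle\alpha-\gamma,\hb(w)\rangle}\,z^\alpha\bar z^\gamma\hbar^\ell .$$
The denominators never vanish, by \eqref{eq:global} and $0<|\alpha-\gamma|\le N<r$. This $\tau$ is real because $\overline{a_{\alpha\gamma\ell}}=a_{\gamma\alpha\ell}$. The conjugation removes the terms of degree $N$ with $\alpha\ne\gamma$, and leaves lower degrees unchanged.

\smallskip
In the end, $a-H^0$ equals, modulo $\cO_r$, a real polynomial in $\hbar$ and the $I_j=|z_j|^2$, whose terms have degrees between $4$ and $r-1$. Since $I_j\star I_j^k=I_j^{k+1}-k^2\hbar^2I_j^{k-1}$, the $I^{\star\alpha}\hbar^\ell$ are obtained from the $I^\alpha\hbar^\ell$ by a real triangular change of basis that preserves degrees.
\end{proof}

\section{\textbf{The semiclassical Birkhoff normal form}}\label{sec:nf}

\subsection{The operator $\Nh$}

Let $\chi_1\in\Cc((-1,1);[0,1])$ equal $1$ near $0$, and let $\delta\in(0,1)$. Writing $|I|=I_1+\dots+I_s$, set
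\begin{equation}\label{eq:fstar}
f^\star(w,I,\hbar)=\chi_1(|I|/\delta)\sum_{4\le2|\alpha|+2\ell<r}c_{\alpha\ell}(w)I^\alpha\hbar^\ell .
\end{equation}
Its quantization is $\sum\hbar^\ell\,\Op(c_{\alpha\ell})\prod_j(\Ih^{(j)})^{\alpha_j}\chi_1(\Ih/\delta)$. By the functional calculus, this operator has a symbol in $S(1)$ with Taylor series $\sum c_{\alpha\ell}I^{\star\alpha}\hbar^\ell$. Proposition \ref{prop:birk} therefore gives
\begin{equation}\label{eq:PN}
\Ph=\Nh+\Op(\rho),\qquad \rho\in\cO_r\cap S(\langle z\rangle^2).
\end{equation}

\subsection{Proof of Theorem \ref{thm:nf}}

On $\Ld(\R^s_y)\otimes\mathbf h_n$, the oscillators take the values $I_j=\hbar(2n_j+1)$, and $\hbar\le|I|$. On this space, G\aa rding's inequality and the Calder\'on--Vaillancourt theorem give
$$\Lh^0=\sum_jI_j\Op(\hb_j)\ge c|I|,\qquad \|\Op f^\star(\cdot,I,\hbar)\|\le C|I|^2\chi_1(|I|/\delta)\le C\delta|I|,$$
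with constants independent of $n$ and $\delta$. We fix $\delta$ such that $C\delta\le c\zeta$. This proves (ii), and also that
\begin{equation}\label{eq:Ncoercive}
c\,\Ih\le\Nh\le C\,\Ih .
\end{equation}

Let $\chi\in\Cc(G;[0,1])$ equal $1$ near $\overline\Omega$, and define
$$\Uh=e^{i\phi/\hbar}\chi\,\Th\Vh:\Ld(\R^d)\to\Ld(M),$$
extending functions by zero outside $G$. This is a Fourier integral operator: it is composed of propagators, changes of variables, a partial Fourier transform, a change of gauge and smooth multipliers. Since $\Th\Vh$ is unitary, $\Uh\Uh^*=\chi^2$, which gives (v). With $\hat\chi=\chi(w+\bar z)$, Proposition \ref{prop:exact} gives
$$\Uh^*\Uh=\Vh^*\Op(\hat\chi^2)\Vh,\qquad \Uh^*\Lh\Uh=\Vh^*\Op(\hat\chi\star\hat H\star\hat\chi)\Vh\quad\text{on }\cS(\R^d).$$
All coefficients of $\hat\chi^2-1$ and of $\hat\chi\star\hat H\star\hat\chi-\hat H$ vanish near $\overline\Omega\times\{0\}$. The flows of the generators fix this set, so the vanishing persists after conjugation by $\Vh$. This proves (iv).

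Define $\Rh$ by (i). Its symbol lies in $S(\langle z\rangle^2)$, and by \eqref{eq:PN} it has the same coefficients as $\rho$ near $\overline\Omega\times\{0\}$. Taylor's formula gives (iii) for $|z|\le1$. For $|z|\ge1$, (iii) holds because $r\ge2$. \qed

\section{\textbf{Spectral reduction of} $\Nh$}\label{sec:red}

\begin{proof}[Proof of Theorem \ref{thm:red}]
By construction, $\Nh$ is the orthogonal sum of the bounded self-adjoint operators $\Nh^{(n)}$. By \eqref{eq:Ncoercive},
\begin{equation}\label{eq:blocks}
\Nh^{(n)}\ge c\hbar(|n|+1).
\end{equation}
So a bounded interval meets the spectra of only finitely many blocks, and the union of these spectra is closed.
\end{proof}

The symbol of $\hbar^{-1}\Nh^{(n)}$ is constant outside $\supp\chi_0$, and this constant exceeds $\tilde b_1$ by \eqref{eq:global}. Each block is thus a scalar plus a compact operator, and
\begin{equation}\label{eq:ess}
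\spec_{\mathrm{ess}}(\Nh)\subset(\tilde b_1\hbar,\infty).
\end{equation}
For fixed $n$ and small $\hbar$, the cutoff in \eqref{eq:fstar} equals $1$. The symbol of $\hbar^{-1}\Nh^{(n)}$ is then a polynomial in $\hbar$ with leading coefficient $\hat b^{[n]}$.

As in \cite{Mo}, we apply to these blocks two classical results on scalar operators. They are needed only for Theorem \ref{thm:exp} and Corollary \ref{cor:weyl}. Let $a\sim\sum\hbar^\ell a_\ell$ be a real symbol in $S(1)$ on $T^*\R^s$, and let $a_\infty=\liminf_{w\to\infty}a_0(w)$.

\smallskip
\noindent\textbf{Harmonic approximation} (\cite{HS,CV}). Suppose that $a_0$ has a unique, non-degenerate minimum at $0$, and that $a_0(0)<a_\infty$. Let $\hbar E_k$ be the $k$-th eigenvalue of the quantized quadratic part of $a_0$. Then the $k$-th eigenvalue of $\Op(a)$ has a full expansion in powers of $\hbar^{1/2}$, beginning with $a_0(0)+\hbar(E_k+a_1(0))$.

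\smallskip
\noindent\textbf{Weyl's law} (\cite[Chapter 9]{DS}). For $t<a_\infty$, all limit points of $(2\pi\hbar)^sN(\Op(a),t)$ as $\hbar\to0$ lie between $\mathrm{Vol}\{a_0<t\}$ and $\mathrm{Vol}\{a_0\le t\}$.

\begin{proposition}\label{prop:specN}
For fixed $k$, $\lambda_k(\Nh)$ has a full expansion in powers of $\hbar^{1/2}$, beginning with $\hbar b_0+\hbar^2(E_k+c_0)$, where $c_0\in\R$ does not depend on $k$. For $t<\tilde b_1$, all limit points of $(2\pi\hbar)^sN(\Nh,t\hbar)$ lie between
$$\sum_n\int_{\{b^{[n]}<t\}}\frac{|B^s|}{s!}\qquad\text{and}\qquad\sum_n\int_{\{b^{[n]}\le t\}}\frac{|B^s|}{s!}.$$
\end{proposition}

\begin{proof}
By \eqref{eq:blocks}, only a fixed finite set of blocks can have spectrum below $\tilde b_1\hbar$. Those with $n\ne0$ are at least $\hbar(b_0+c)$, by G\aa rding's inequality. So the first claim is the harmonic approximation for $\hbar^{-1}\Nh^{(0)}$. The second is Weyl's law for each block. Indeed $\{\hat b^{[n]}\le t\}\subset K$, and on $K$ we have $\hat b^{[n]}=b^{[n]}$ and $\dd w=|B^s|/s!$.
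\end{proof}

\section{\textbf{Comparison of the spectra of} $\Lh$ \textbf{and} $\Nh$}\label{sec:comp}

We fix $0<b_1<\tilde b_1$ and put $E=b_1\hbar$.

\begin{lemma}\label{lem:minmax}
Let $\qq$ and $\qq'$ be non-negative closed forms, possibly on different Hilbert spaces, and let $\mathcal D$ be a core of $\qq$. Let $\epsilon\ge0$. Suppose that a linear map $\Theta:\mathcal D\to D(\qq')$ satisfies $\|\Theta u\|\le\|u\|$ and
$$\qq(u)\ge\qq'(\Theta u)+E\big(\|u\|^2-\|\Theta u\|^2\big)-\epsilon\|u\|^2,\qquad u\in\mathcal D .$$
Then $\lambda_k^E(\qq')\le\lambda_k^E(\qq)+\epsilon$ for all $k$.
\end{lemma}

\begin{proof}
We may assume that $\lambda_k(\qq)+\epsilon<E$. Take $\lambda$ strictly between these two numbers. On some $k$-dimensional subspace of $\mathcal D$ we have $\qq(u)+\epsilon\|u\|^2\le\lambda\|u\|^2$, and hence
$$\qq'(\Theta u)-E\|\Theta u\|^2\le(\lambda-E)\|u\|^2\le(\lambda-E)\|\Theta u\|^2 .$$
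The first inequality shows that $\Theta$ is injective on this subspace. The two together give $\lambda_k(\qq')\le\lambda$.
\end{proof}

\subsection{From $\Lh$ to the model}

We use an IMS partition whose outer function vanishes to high order. The localization error is then absorbed pointwise by the energy barrier outside $K$. This does the work usually done by an Agmon weight.

\begin{proposition}\label{prop:loc}
For every integer $m\ge1$,
$$\sup_k\big|\lambda_k^E(\Lh)-\lambda_k^E(\Lt)\big|\le C_m\hbar^{m+1}.$$
\end{proposition}

\begin{proof}
Let $(\qq,\qq')$ be the pair $(\qq_\hbar,\tilde\qq_\hbar)$, in either order. On the manifold carrying $\qq$, choose a smooth $\varrho$ with values in $[0,1]$, such that $\varrho=0$ near $K$ and $1-\varrho\in\Cc(G)$. Put $\theta=\frac\pi2\varrho^m$, so that $\sin\theta\ge\varrho^m$. Expanding the squares gives the IMS formula
$$\qq(u)=\qq(u\cos\theta)+\qq(u\sin\theta)-\hbar^2\int|\dd\theta|^2|u|^2 .$$
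Let $\epsilon_0=(\tilde b_1-b_1)/2$. The intensity exceeds $\tilde b_1$ on the support of $\sin\theta$. So Assumption \ref{as:1}, or Lemma \ref{lem:lower}, gives for small $\hbar$
$$\qq(u\sin\theta)\ge(E+\epsilon_0\hbar)\|u\sin\theta\|^2 .$$
On the other hand,
$$\hbar^2|\dd\theta|^2\le C\hbar^2\varrho^{2m-2}\le\epsilon_0\hbar\,\varrho^{2m}+C_m\hbar^{m+1},$$
as one sees by separating the cases $\epsilon_0\varrho^2\ge C\hbar$ and $\epsilon_0\varrho^2<C\hbar$. Therefore
$$\qq(u)\ge\qq(u\cos\theta)+E\|u\sin\theta\|^2-C_m\hbar^{m+1}\|u\|^2 .$$
The function $u\cos\theta$ has compact support in $G$, where the two forms agree up to the gauge factor. Lemma \ref{lem:minmax} applies with $\Theta u=e^{\mp i\phi/\hbar}u\cos\theta$.
\end{proof}

\subsection{From the model to $\Nh$}

For $\Lambda>0$, let $\Pi=\mathbf 1_{[0,\Lambda\hbar]}(\Ih)$. This is the projection onto finitely many of the spaces $\Ld(\R^s_y)\otimes\mathbf h_n$. It preserves $\cS(\R^d)$ and commutes with $\Nh$.

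\begin{lemma}\label{lem:two}
One has $\Ph\ge c\,\Ih$ on $\cS(\R^d)$, and $\|(\Ph-\Nh)\Pi\|\le C_\Lambda\hbar^{r/2}$.
\end{lemma}

\begin{proof}
Let $z^1,\dots,z^d$ be the real coordinates of $z$, and let $Z_k=\Op(z^k)$, so that $\langle\Ih v,v\rangle=\sum_k\|Z_kv\|^2$. Let $\mathcal U=e^{-i\Op(\tau)/\hbar}$ be a factor of $\Vh$. The function $z^k\circ\kappa_{-1}$ vanishes on $\{z=0\}$ and equals $z^k$ outside a compact set. It can thus be written $\sum_la_{kl}z^l$ with $a_{kl}\in S(1)$. By Egorov's theorem,
$$\mathcal UZ_k\,\mathcal U^*=\sum_l\Op(a_{kl})Z_l+O(\hbar),$$
where the error is in operator norm. As $\Ih\ge s\hbar$, it follows that $\langle\Ih\mathcal U^*v,\mathcal U^*v\rangle\le C\langle\Ih v,v\rangle$. Applying this to each factor, and then Proposition \ref{prop:exact}, we get
$$\langle\Ih u,u\rangle\le C\langle\Ih\Vh u,\Vh u\rangle\le C'\langle\Lc\Vh u,\Vh u\rangle=C'\langle\Ph u,u\rangle .$$

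For the second claim we use \eqref{eq:PN}. By Taylor's formula,
$$|\partial_w^\gamma\partial_z^\alpha\rho|\le C_{\alpha\gamma}(|z|+\hbar^{1/2})^{\max(r-|\alpha|,0)}\langle z\rangle^2 .$$
Hence $\hbar^{-r/2}\rho(\hbar^{1/2}w,\hbar^{1/2}z)$ is bounded in $S(\langle z\rangle^{r+2})$. The unitary dilation by $\hbar^{1/2}$ turns $\hbar^{-r/2}\Op(\rho)$ into the Weyl quantization of this symbol with Planck constant $1$. It turns $\Pi$ into a fixed operator whose symbol is a Schwartz function of $z$ alone. The product has a symbol bounded in $S(1)$, so it is uniformly bounded on $\Ld$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:comp}}

By Lemma \ref{lem:two} and \eqref{eq:Ncoercive}, both $\Ph$ and $\Nh$ are at least $c\,\Ih$. Choose $\Lambda=b_1/c$. Let $(\mathcal A,\mathcal A')$ be the pair $(\Ph,\Nh)$, in either order. For $u\in\cS(\R^d)$, put $u_0=\Pi u$ and $u_1=u-u_0$. Since $\langle\Nh u_0,u_1\rangle=0$, Lemma \ref{lem:two} gives
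\begin{align*}
\langle\mathcal Au,u\rangle&=\langle\mathcal Au_0,u_0\rangle+2\,\mathrm{Re}\,\langle(\mathcal A-\Nh)u_0,u_1\rangle+\langle\mathcal Au_1,u_1\rangle\\
&\ge\langle\mathcal A'u_0,u_0\rangle+E\|u_1\|^2-C\hbar^{r/2}\|u\|^2 .
\end{align*}
The space $\cS(\R^d)$ is a form core for $\Nh$ by \eqref{eq:Ncoercive}, and for $\Ph$ because $\Th\Vh$ maps it onto itself. Lemma \ref{lem:minmax} with $\Theta=\Pi$ yields
$$\sup_k\big|\lambda^E_k(\Ph)-\lambda_k^E(\Nh)\big|\le C\hbar^{r/2}.$$
As $\Ph$ is unitarily equivalent to $\Lt$, Proposition \ref{prop:loc} with $m=r$ gives the stated estimate.

Discreteness for $\Nh$ is \eqref{eq:ess}. Apply the estimate with some $b_2\in(b_1,\tilde b_1)$ in place of $b_1$, and let $k\to\infty$. This gives $\inf\spec_{\mathrm{ess}}(\Lh)\ge b_2\hbar-C\hbar^{r/2}>E$. \qed

\subsection{Proof of Theorem \ref{thm:exp} and Corollary \ref{cor:weyl}}

Theorem \ref{thm:exp} follows from Proposition \ref{prop:specN} and Theorem \ref{thm:comp}, with any $b_1\in(b_0,\tilde b_1)$.

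Since $r\ge3$, Theorem \ref{thm:comp} with a threshold slightly above $b_1$ shows that, for small $\epsilon>0$ and then small $\hbar$,
$$N(\Nh,(b_1-\epsilon)\hbar)\le N(\Lh,b_1\hbar)\le N(\Nh,(b_1+\epsilon)\hbar).$$
We apply Proposition \ref{prop:specN} and let $\epsilon\to0$ to obtain the Weyl formula. If $\Omega$ is small, then $q_0$ is the only critical point of $b$ in $\Omega$, and $\tilde b_1<b_0+2\min_j\inf_\Omega\beta_j$. So $\{b=b_1\}$ is a hypersurface, and $\{b^{[n]}=b_1\}$ is empty for $n\ne0$. \qed

\appendix
\section{}

We show that the constant $c_0$ of Theorem \ref{thm:exp} can be negative. On a small closed ball centered at $0\in\R^4$, take
$$A=\tfrac12(q_1\dd q_2-q_2\dd q_1+q_3\dd q_4-q_4\dd q_3),\qquad g=\frac{\dd q_1^2+\dd q_2^2}{\beta_1}+\frac{\dd q_3^2+\dd q_4^2}{\beta_2},$$
with $\beta_1=1+q_3^2+\epsilon|q|^2$, $\beta_2=\sqrt2-q_3^2$ and $\epsilon>0$. Then $b=1+\sqrt2+\epsilon|q|^2$ and $r_0=\infty$. Assumption \ref{as:1} holds by the proof of Lemma \ref{lem:lower}. Up to exponentially small terms, the Rayleigh quotient of $e^{-|q|^2/4\hbar}$, cut off near the boundary, is
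$$\frac{\displaystyle\int\Big(\frac{q_1^2+q_2^2}{2\beta_2}+\frac{q_3^2+q_4^2}{2\beta_1}\Big)e^{-|q|^2/2\hbar}\,\dd q}{\displaystyle\int\frac{e^{-|q|^2/2\hbar}}{\beta_1\beta_2}\,\dd q}=\hbar b_0+\hbar^2\big(-\sqrt2+O(\epsilon)\big)+O(\hbar^3).$$
Theorem \ref{thm:exp} with $r=5$ then gives $c_0<E_1+c_0<0$ for small $\epsilon$.

\end{document}
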